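\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coupling Rates of L\'evy Processes]{\bfseries On the Exact Coupling Rate of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary L\'evy process and any two starting points which can be coupled, we prove that $\sqrt t\,\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}$ converges, and we identify the limit. No smoothness or moment condition is needed. We also determine all rates at which a L\'evy process with the coupling property can couple. Up to constants and a linear change of time, they are exactly the families of norms $\rho_t$ such that $\sqrt t\,\rho_t$ is non-increasing and decays subexponentially.
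\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{section1}

A coupling of two copies of a Markov process is \emph{successful} if the copies almost surely meet. The process has the \emph{coupling property} if this can be arranged for every pair of initial distributions. The best achievable tail of the meeting time is governed by the total variation distance of the transition probabilities, see \cite{T}. The purpose of this paper is to find the exact behaviour of this distance for L\'evy processes.

Let $X=(X_t)_{t\ge0}$, $X_0=0$, be a L\'evy process on $\Rd$ with triplet $(b,Q,\nu)$ and symbol $\psi$, cf.\ \cite{SA}. Denote by $P_t$ the law of $X_t$ and put
$$
 D_t(x)=\|\delta_x*P_t-P_t\|_{\var}\in[0,2],
$$
so that $\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}=D_t(x-y)$. Let $\nu_\varepsilon=\nu$ if $\nu$ is finite, and let $\nu_\varepsilon$ be the restriction of $\nu$ to $\{|z|\ge\varepsilon\}$ otherwise. Schilling and Wang \cite[Theorem 1.1]{SW} proved that the condition
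\begin{equation}\label{sw}
 \inf_{|x|\le\delta}\nu_\varepsilon\wedge(\delta_x*\nu_\varepsilon)(\Rd)>0\qquad\text{for some }\varepsilon,\delta>0
\end{equation}
implies
\begin{equation}\label{swbound}
 D_t(x)\le C(1+|x|)/\sqrt t .
\end{equation}
They also showed \cite[Theorem 4.1 and its proof]{SW} that three statements are equivalent: $X$ has the coupling property; $D_t(x)\to0$ for all $x$; $P_t$ has a non-zero absolutely continuous part for all large $t$.

Our first theorem drops \eqref{sw} and replaces the upper bound by a limit. Set
$$
 \Gamma=\{x\in\Rd: D_t(x)<2\text{ for some }t>0\},\qquad \kappa_t^x=P_t\wedge(\delta_{-x}*P_t).
$$
Outside $\Gamma$ we have $D_t\equiv2$. Let $Z_i=X_i-X_{i-1}$. We call a real function $\phi\in L^2(P_1)$ with mean zero \emph{additive} if for every $n\ge1$ there is a Borel function $\phi_n$ such that
$$
 \phi(Z_1)+\dots+\phi(Z_n)=\phi_n(X_n)\quad\text{a.s.}
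$$
The additive functions form a closed subspace $\Hh$ of $L^2(P_1)$. By Lemma \ref{ell} below, for $x\in\Gamma$ and $\phi\in\Hh$ there is a unique number $\ell_x(\phi)$ such that, for all $n$,
\begin{equation}\label{defell}
 \phi_n(y+x)-\phi_n(y)=\ell_x(\phi)\qquad\text{for $\kappa_n^x$-a.e.\ }y .
\end{equation}
We define
$$
 \|x\|_X=\sup\{\ell_x(\phi):\phi\in\Hh,\ \Ee\phi(X_1)^2\le1\}.
$$

\begin{theorem}[The exact constant]\label{th1}
For every L\'evy process $X$ on $\Rd$ and every $x\in\Gamma$,
\begin{equation}\label{limit}
 \lim_{t\to\infty}\sqrt t\,D_t(x)=\sqrt{2/\pi}\;\|x\|_X<\infty .
\end{equation}
\begin{itemize}
\item[(1)] If $X$ has the coupling property, in particular if \eqref{sw} holds, then $\Gamma=\Rd$ and
\begin{equation}\label{linear}
 \|x\|_X=\sup\Big\{\ip\theta x:\ \theta\in\Rd,\ \ip\theta{Q\theta}+\int\ip\theta z^2\,\nu(dz)\le1\Big\}.
\end{equation}
\item[(2)] If $X$ is a compound Poisson process and $\nu$ is purely atomic, then $\Gamma$ is the group generated by the atoms of $\nu$, and $\|x\|_X$ is the supremum of $\alpha(x)$ over all group homomorphisms $\alpha:\Gamma\to\R$ with $\int\alpha^2\,d\nu\le1$.
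\end{itemize}
\end{theorem}

\begin{remark}
Under the coupling property, $t^{-1/2}$ is therefore the true order of $D_t(x)$ if, and only if, $\int\ip\theta z^2\nu(dz)<\infty$ for some $\theta$ with $\ip\theta x\ne0$. Without the coupling property, the variance does not determine the limit. For $\nu=\delta_1+\delta_{\sqrt2}$ and $j,k\in\Z$, part (2) gives $\|j+k\sqrt2\|_X=\sqrt{j^2+k^2}$. If the atoms $z_i$ in (2) are rationally independent, then $\|z_i\|_X=\nu(\{z_i\})^{-1/2}$, however heavy the tail of $\nu$ is.
\end{remark}

The limit \eqref{limit} may vanish, and the next two theorems describe the rate also in this case. Call a real Schwartz function $K$ a \emph{cut-off kernel} if its Fourier transform $\widehat K$ has compact support and equals $1$ near the origin. Fix such a kernel, write $\partial_x=\ip x\nabla$, and define
$$
 N_t(x)=\|\partial_x(K*P_t)\|_{L^1}.
$$
The Fourier transform of $K*P_t$ is $\widehat Ke^{-t\psi}$. Hence $N_t$ is a norm on $\Rd$, and it depends only on the values of $\psi$ on the support of $\widehat K$, which may be taken arbitrarily small.

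\begin{theorem}[Uniform asymptotics]\label{th2}
Let $X$ have the coupling property. Then $D_t(x)/N_t(x)\to1$ as $t\to\infty$, uniformly on compact subsets of $\Rd\setminus\{0\}$. Moreover, there are $C,c>0$ and $\varepsilon_t\to0$ such that for all $x\in\Rd$ and $t\ge1$,
\begin{gather}
 (1-\varepsilon_t|x|)N_t(x)-Ce^{-ct}\le D_t(x)\le N_t(x)+Ce^{-ct},\label{uni1}\\
 \big|\sqrt t\,N_t(x)-\sqrt{2/\pi}\,\|x\|_X\big|\le\varepsilon_t|x|.\label{uni2}
\end{gather}
\end{theorem}

In particular, \eqref{swbound} improves to
$$
 D_t(x)\le\frac{\sqrt{2/\pi}\,\|x\|_X+\varepsilon_t|x|}{\sqrt t}+Ce^{-ct},
$$
and the leading constant is optimal for each process and each $x$.

We call a family $(\rho_t)_{t\ge1}$ of norms on $\Rd$ \emph{admissible} if $t\mapsto\sqrt t\,\rho_t(x)$ is non-increasing for every $x$, and
$$
 \lim_{t\to\infty}\frac1t\log\min_{|x|=1}\rho_t(x)=0 .
$$

\begin{theorem}[All coupling rates]\label{th3}\leavevmode
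\begin{itemize}
\item[(1)] If $X$ has the coupling property, there are an admissible family $(\rho_t)$ and $C\ge1$ such that
$$
 C^{-1}\rho_t(x)\le D_t(x)\le C\rho_t(x),\qquad |x|=1,\ t\ge C .
$$
\item[(2)] For every admissible family $(\rho_t)$ there are a symmetric L\'evy process satisfying \eqref{sw} and $C\ge1$ such that
\begin{equation}\label{real}
 C^{-1}\rho_{Ct}(x)\le D_t(x)\le C\rho_{t/C}(x),\qquad |x|\le1,\ t\ge C .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
For example, a single process satisfying \eqref{sw} can have $D_t(x)\ge t^{-1/2}/\log t$ along one sequence of times tending to infinity, and $D_t(x)\le e^{-t/\log t}$ along another. The time change in \eqref{real} can be omitted if $\rho_t\le C\rho_{2t}$, but not in general. Indeed, $t\mapsto N_t(x)$ is continuous, while the admissible family $\rho_t(x)=|x|/(n!\sqrt t)$, $2^n\le t<2^{n+1}$, has jumps of unbounded ratio.
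\end{remark}

Let us compare these results with earlier work. Shifts of convolution powers on the line were studied by Stam \cite{St1,St2}. For random walks on Abelian Polish groups, Murphy \cite{Mu} proved that the distance is either identically $2$ or $\mathsf O(n^{-1/2})$; see also \cite{LR}. The constant \eqref{linear} is the one suggested by the central limit theorem, and we do not claim it as new when $d=1$ or when the variance is finite. The point of Theorem \ref{th1} is that the limit exists, and can be identified, for every process, singular or not.

Rates faster than $t^{-1/2}$ were obtained by B\"ottcher, Schilling and Wang \cite{BSW} and by Schilling, Sztonyk and Wang \cite{SSW}. The latter prove $D_t(x)=\mathsf O(f^{-1}(1/t))$ under a Hartman--Wintner condition, provided that $\operatorname{Re}\psi(\xi)\asymp f(|\xi|)$ near $0$ for a sufficiently regular $f$ whose inverse is doubling. Theorems \ref{th2} and \ref{th3} need none of these assumptions. On the other hand, when $\|x\|_X=0$ they describe the rate of a given process only through the Fourier integral $N_t$, and not by a closed expression in the triplet.

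\section{The Mineka Bound and Two Constraints on the Rate}\label{section2}

In this section $X$ is an arbitrary L\'evy process. We will often use that $D_t(x)$ is non-increasing in $t$, that it is even and subadditive in $x$, and that $\|\cdot\|_{\var}$ is submultiplicative under convolution. Note also that $\kappa^x_t\le P_t$, $\delta_x*\kappa_t^x\le P_t$ and $\kappa_t^x(\Rd)=1-D_t(x)/2$.

The first estimate is a well-known form of Mineka's argument \cite{M}, cf.\ \cite{LR,MR}. We include the short proof.

\begin{proposition}\label{mineka}
If $\eta:=1-D_s(x)/2>0$, then $D_{ns}(x)\le2/\sqrt{(n+1)\eta}$ for all integers $n\ge0$. In particular, $\Gamma=\{x:D_t(x)\to0\}$ is a group.
\end{proposition}

\begin{proof}
Put $\beta=\frac12(\delta_0+\delta_x)$. Since $P_s\ge\kappa_s^x*\beta$, the law $P_{ns}$ is a mixture of measures $\beta^{*B}*\sigma_B$, where $B$ is binomial with parameters $(n,\eta)$ and each $\sigma_j$ is a probability measure. By unimodality of the binomial coefficients,
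$$
 \|(\delta_x-\delta_0)*\beta^{*j}\|_{\var}\le2^{1-j}\binom j{\lfloor j/2\rfloor}\le\frac2{\sqrt{j+1}}.
$$
Now use Jensen's inequality and $\Ee(B+1)^{-1}\le((n+1)\eta)^{-1}$.
\end{proof}

The next two propositions correspond to the two conditions for admissibility.

\begin{proposition}\label{subexp}
Let $r>0$ and $v_r=\operatorname{tr}Q+\int_{|z|\le r}|z|^2\nu(dz)$. For $x\ne0$,
$$
 D_t(x)\ge\frac{e^{-t\nu(|z|>r)}}{1+4\sqrt{v_rt}/|x|}.
$$
Consequently, $t^{-1}\log\inf_{|x|=1}D_t(x)\to0$.
\end{proposition}

\begin{proof}
Testing on half-spaces gives $D_t(x)\ge2\Pp(\ip{X_t}{x/|x|}\in I)$ for each half-open interval $I$ of length $|x|$. With probability $e^{-t\nu(|z|>r)}$ no jump larger than $r$ occurs up to time $t$. Given this event, by Chebyshev's inequality, $X_t$ lies within $2\sqrt{v_rt}$ of its conditional mean with probability at least $3/4$. The projection of this ball is covered by at most $1+4\sqrt{v_rt}/|x|$ intervals $I$. This proves the inequality. For the last assertion, take $r$ large.
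\end{proof}

\begin{proposition}\label{mono}
If $D_s(x)\le1$, then $\sqrt t\,D_t(x)\le12\sqrt s\,D_s(x)$ for all $t\ge s$.
\end{proposition}

\begin{proof}
We may assume $x\neq0$, so that $D_s(x)>0$. Let $q=\lfloor1/D_s(x)\rfloor$ and $n=\lfloor t/s\rfloor$. For $0\le j\le q$ we have $D_s(jx)\le1$, and Proposition \ref{mineka} yields
$$
 D_{(n-1)s}(jx)\le2\sqrt{2/n}\le4\sqrt{s/t}.
$$
With $u=q^{-1}\sum_{j=0}^{q-1}\delta_{jx}$ we can write
$$
 (\delta_x-\delta_0)*P_{ns}=\tfrac1q(\delta_{qx}-\delta_0)*P_{ns}+\big[(\delta_x-\delta_0)*P_s\big]*\big[(\delta_0-u)*P_{(n-1)s}\big].
$$
Hence $D_t(x)\le4\sqrt{s/t}\,(q^{-1}+D_s(x))$, and $q^{-1}\le2D_s(x)$.
\end{proof}

\section{Additive Functions and the Exact Constant}\label{section3}

Let $L_0^2$ be the space of real functions in $L^2(P_1)$ with mean zero. In this section $\|\cdot\|$ without a subscript is an $L^2$-norm. Define
$$
 G_ng=\frac1{\sqrt n}\sum_{i=1}^ng(Z_i),\qquad E_n=\Ee[\,\cdot\mid X_n].
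$$
Then $G_n:L_0^2\to L^2(\Pp)$ is an isometry, and $\Hh=\{g:E_nG_ng=G_ng\text{ for all }n\}$. Let $\Pi$ be the orthogonal projection of $L_0^2$ onto $\Hh$. The key result of this section is

\begin{proposition}\label{proj}
For every $g\in L_0^2$, $\ \|E_nG_ng-G_n\Pi g\|\to0$ as $n\to\infty$.
\end{proposition}

We use Hoeffding's decomposition, see \cite{ES}. It was applied to conditional expectations given a sum by Dembo, Kagan and Shepp \cite{DKS} and by Johnson \cite{J}. Comparing a function of a sum with its additive projection is also a standard idea in the theory of Fisher information, cf.\ \cite{JB}. The rates in \cite{J,JB} rest on a spectral gap or a Poincar\'e inequality, and neither is available here.

\begin{lemma}\label{hoeff}
Let $F$ be a centred, square integrable, symmetric function of $Z_1,\dots,Z_m$, and let $n\ge m$. Then
$$
 \sqrt{n/m}\,E_nF=E_n(G_nG_m^*F+R),
$$
where $R$ is orthogonal to the range of $G_n$ and $\|R\|^2\le\frac mn(\|F\|^2-\|G_m^*F\|^2)$.
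\end{lemma}

\begin{proof}
Hoeffding's decomposition reads $F=\sum_{\emptyset\ne J\subset\{1,\dots,m\}}f_{|J|}(Z_J)$, where each $f_r$ is symmetric and has mean zero in each variable separately. The variables $f_{|J|}(Z_J)$ are mutually orthogonal. Thus $\|F\|^2=\sum_r\binom mr\|f_r\|^2$ and $G_m^*F=\sqrt m\,f_1$. Averaging $F$ over all permutations of $Z_1,\dots,Z_n$ does not change $E_nF$, and produces
$$
 U=\sum_{r=1}^m\binom mr\binom nr^{-1}\sum_{J\subset\{1,\dots,n\},\,|J|=r}f_r(Z_J).
$$
The term $r=1$ of $\sqrt{n/m}\,U$ is $G_nG_m^*F$. Let $R$ be the sum of the other terms. Since $\binom mr/\binom nr\le(m/n)^r$, we get $\|R\|^2\le\frac mn\sum_{r\ge2}\binom mr\|f_r\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{proj}$]
The operators $A_n=G_n^*E_nG_n$ on $L_0^2$ are self-adjoint, $0\le A_n\le I$, and $\ip{A_ng}g=\|E_nG_ng\|^2$. Let $m\le n$ and $F=E_mG_mg$. By independence, $F=\Ee[G_mg\mid X_m,Z_{m+1},\dots,Z_n]$. The tower property and exchangeability give
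$$
 E_nF=E_nG_mg=\sqrt{m/n}\,E_nG_ng .
$$
Furthermore, $G_m^*F=A_mg$ and $\|F\|^2=\ip{A_mg}g$. So Lemma \ref{hoeff} shows that
\begin{equation}\label{key}
 A_n\le\Big(1-\frac mn\Big)A_m^2+\frac mn\,A_m\le A_m .
\end{equation}
The decreasing sequence $A_n$ converges strongly to an operator $A$ with $0\le A\le I$. Letting first $n\to\infty$ and then $m\to\infty$ in \eqref{key}, we obtain $A\le A^2$. As $A^2\le A$, the operator $A$ is an orthogonal projection.

A function $g$ lies in the range of $A$ if and only if $\ip{A_ng}g=\|g\|^2$ for all $n$, that is, $g\in\Hh$. Therefore $A=\Pi$. With $g'=g-\Pi g$ we conclude that
\[
 \|E_nG_ng-G_n\Pi g\|^2=\|E_nG_ng'\|^2\longrightarrow\ip{\Pi g'}{g'}=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{signed}
Let $m\ge1$ be an integer, and let $\sigma=f\cdot P_m$ with $f\in L^2(P_m)$ and $\sigma(\Rd)=0$. Then
$$
 \lim_{n\to\infty}\sqrt n\,\|\sigma*P_{n-m}\|_{\var}=\sqrt{2/\pi}\,\sup\Big\{\int\phi_m\,d\sigma:\phi\in\Hh,\ \|\phi\|\le1\Big\}<\infty .
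$$
\end{corollary}

\begin{proof}
Put $F=f(X_m)$ and $g=\sqrt m\,G_m^*F$. The measure $\sigma*P_{n-m}$ is $B\mapsto\Ee[F\mathbf 1_B(X_n)]$, so its norm is $\Ee|E_nF|$. By Lemma \ref{hoeff} and Proposition \ref{proj}, $\sqrt n\,E_nF-G_n\Pi g\to0$ in $L^2$. The central limit theorem and boundedness in $L^2$ give $\Ee|G_n\Pi g|\to\sqrt{2/\pi}\,\|\Pi g\|$. Finally, $\ip g\phi=\Ee[F\phi_m(X_m)]=\int\phi_m\,d\sigma$ for $\phi\in\Hh$.
\end{proof}

\begin{lemma}\label{ell}
For $\phi\in\Hh$ and $x\in\Gamma$ there is a unique number $\ell_x(\phi)$ satisfying \eqref{defell} for all $n$. The map $x\mapsto\ell_x(\phi)$ is a homomorphism from $\Gamma$ to $\R$.
\end{lemma}

\begin{proof}
We have $\phi_m(y)+\phi_n(y')=\phi_{m+n}(y+y')$ for $P_m\otimes P_n$-a.e.\ $(y,y')$. If $\kappa_m^x\otimes\kappa_n^x$ is shifted by $x$ in either coordinate, the result is dominated by $P_m\otimes P_n$. Hence, $\kappa_m^x\otimes\kappa_n^x$-a.e.,
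$$
 \phi_m(y+x)+\phi_n(y')=\phi_{m+n}(y+y'+x)=\phi_m(y)+\phi_n(y'+x).
$$
Thus $\phi_m(y+x)-\phi_m(y)=\phi_n(y'+x)-\phi_n(y')$ a.e. Since $\kappa_m^x\ne0$ for large $m$, the first assertion follows from Fubini's theorem.

Given $x,x'\in\Gamma$, choose $n$ with $D_n(x)+D_n(x+x')<2$. Then $\lambda=\kappa_n^x\wedge\kappa_n^{x+x'}$ is non-zero, and $\delta_x*\lambda\le\kappa_n^{x'}$. For $\lambda$-a.e.\ $y$ we get
\[
 \ell_{x+x'}(\phi)=\phi_n(y+x+x')-\phi_n(y+x)+\phi_n(y+x)-\phi_n(y)=\ell_{x'}(\phi)+\ell_x(\phi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th1}$]
\emph{Step 1.} Choose an integer $m$ with $\kappa_m^x\ne0$, and let $\kappa$ be $\kappa_m^x$ normalised to mass $1$. The measures $\sigma=(\delta_x-\delta_0)*\kappa$ and $\sigma'=P_m-\kappa$ have mass zero and bounded densities with respect to $P_m$. For $l=\lfloor n/2\rfloor\ge m$,
$$
 (\delta_x-\delta_0)*P_n=\sigma*P_{n-m}+\big[(\delta_x-\delta_0)*P_{n-l}\big]*\big[\sigma'*P_{l-m}\big].
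$$
By Proposition \ref{mineka} and Corollary \ref{signed}, each bracket has norm $\mathsf O(n^{-1/2})$. Therefore $D_n(x)=\|\sigma*P_{n-m}\|_{\var}+\mathsf O(1/n)$. Since $\int\phi_m\,d\sigma=\ell_x(\phi)$, Corollary \ref{signed} proves \eqref{limit} along the integers. By monotonicity of $D_t$ it holds for real $t\to\infty$.

\medskip
\emph{Step 2.} Let $X$ have the coupling property, so that $\Gamma=\Rd$. Let $f_n$ be the density of the absolutely continuous part of $P_n$, and fix $m$ with $\int f_m>0$. Since $\kappa_m^x(\Rd)\ge\int f_m\wedge f_m(\cdot+x)$ is bounded away from zero for small $|x|$, Proposition \ref{mineka} and \eqref{limit} show that $\|x\|_X$ is bounded near $0$. For $\phi\in\Hh$, the homomorphism $x\mapsto\ell_x(\phi)$ is then bounded near $0$. Hence $\ell_x(\phi)=\ip\theta x$ for some $\theta\in\Rd$.

Put $\tilde\phi_n=\phi_n-\ip\theta\cdot$. By \eqref{defell}, for every $x$ we have $\tilde\phi_n(y+x)=\tilde\phi_n(y)$ for Lebesgue-a.e.\ $y$ with $f_n(y)f_n(y+x)>0$. By Fubini's theorem, $\tilde\phi_n$ equals a constant $c_n$ a.e.\ on $\{f_n>0\}$. Now
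$$
 \tilde\phi_1(z)=\tilde\phi_{m+1}(y+z)-\tilde\phi_m(y)\qquad\text{for $f_m(y)\,dy\,P_1(dz)$-a.e.\ }(y,z).
$$
The image of this measure under $(y,z)\mapsto y+z$ is absolutely continuous and dominated by $P_{m+1}$, hence by $f_{m+1}(y)\,dy$. It follows that $\phi(z)=\ip\theta z+c_{m+1}-c_m$ for $P_1$-a.e.\ $z$.

Conversely, if $\ip\theta{X_1}$ has finite variance, then $\phi=\ip\theta\cdot-\Ee\ip\theta{X_1}$ is additive and $\ell_x(\phi)=\ip\theta x$. The variance of $\ip\theta{X_1}$, finite or not, is $\ip\theta{Q\theta}+\int\ip\theta z^2\nu(dz)$, see \cite[Section 25]{SA}. This proves (1).

\medskip
\emph{Step 3.} In case (2), each $P_t$ is carried by the group generated by the atoms of $\nu$, and it charges $0$ and each of these atoms. So this group is $\Gamma$. If $z$ is an atom of $P_1$, then $\kappa_1^z(\{0\})>0$. Hence every $\phi\in\Hh$ satisfies $\phi(z)-\phi(0)=\alpha(z)$ for the homomorphism $\alpha(x)=\ell_x(\phi)$. For any homomorphism $\alpha$, the process $\alpha(X_t)$ is compound Poisson and $\alpha(X_1)$ has variance $\int\alpha^2d\nu$. If this is finite, then $\phi=\alpha-\Ee\alpha(X_1)$ is additive and $\ell_x(\phi)=\alpha(x)$. This proves (2).
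\end{proof}

\begin{remark}
Along the integers, the proof of \eqref{limit} uses only $P_n=P_1^{*n}$, so it applies to every random walk on $\Rd$. Combining \eqref{limit} with Proposition \ref{mono} also gives the non-asymptotic bound $D_t(x)\ge1\wedge\big(\|x\|_X/(16\sqrt t)\big)$ for all $t>0$ and $x\in\Gamma$.
\end{remark}

\section{The Coupling Rate as a Norm}\label{section4}

Throughout this section $X$ has the coupling property. We show that high frequencies contribute an exponentially small amount to $P_t$, and then argue as in Bernstein's inequality for band-limited functions.

\begin{lemma}\label{band}
For every cut-off kernel $K$ there are $C,c>0$ such that $\|P_t-K*P_t\|_{\var}\le Ce^{-ct}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Some $P_{s/2}$ dominates $f(y)\,dy$, where $f\ge0$ is bounded and $\int f>0$. Since $f*f$ is continuous, $P_s\ge\eta\,w(y)\,dy$ for some $\eta\in(0,1)$ and a probability density $w\in C_c^\infty(\Rd)$. On the support of $1-\widehat K$ we have $|\widehat w|\le q_0$ for some $q_0\in(0,1)$.

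Let $v_j=w^{*j}-K*w^{*j}$. For $j>d$, the derivatives of order at most $d$ of $\widehat v_j=(1-\widehat K)\widehat w^j$ are bounded by $Cj^dq_0^{j-d-1}|\widehat w|$. Fix $q\in(q_0,1)$. The Cauchy--Schwarz inequality and Plancherel's theorem give
$$
 \|v_j\|_{\var}\le C\|(1+|y|)^dv_j\|_{L^2}\le Cq^j .
$$
The bound $Cq^j$ is trivial for $0\le j\le d$. Expanding $P_{ns}=P_s^{*n}$ binomially, we obtain $\|P_{ns}-K*P_{ns}\|_{\var}\le C(1-\eta+\eta q)^n$. It remains to note that $\|P_t-K*P_t\|_{\var}$ is non-increasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th2}$]
Let $g_t=K*P_t$. By Lemma \ref{band}, $D_t(x)$ differs from $\|g_t(\cdot-x)-g_t\|_{L^1}$ by at most $Ce^{-ct}$. Taylor's formula gives
\begin{equation}\label{taylor}
 N_t(x)-\tfrac12\|\partial_x^2g_t\|_{L^1}-Ce^{-ct}\le D_t(x)\le N_t(x)+Ce^{-ct}.
\end{equation}
The upper bound and Proposition \ref{subexp} imply
\begin{equation}\label{Nlow}
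 \min_{|x|=1}N_t(x)\ge e^{-\mathsf o(t)}.
\end{equation}
For $a>0$, the function $K_a(y)=a^dK(ay)$ is again a cut-off kernel, and
$$
 \partial_x^2g_t=\partial_xK_a*\partial_xg_t+\partial_x^2K*(P_t-K_a*P_t).
$$
By Lemma \ref{band},
$$
 \|\partial_x^2g_t\|_{L^1}\le a\|\nabla K\|_{L^1}|x|N_t(x)+C_a|x|^2e^{-c_at}.
$$
Use \eqref{Nlow}, and let first $t\to\infty$ and then $a\to0$. This shows that
$$
 \sup_{x\ne0}\frac{\|\partial_x^2g_t\|_{L^1}}{|x|N_t(x)}\longrightarrow0,
$$
so \eqref{uni1} follows from \eqref{taylor}. Together with \eqref{Nlow}, it yields $D_t/N_t\to1$ uniformly on compact subsets of $\Rd\setminus\{0\}$.

By Theorem \ref{th1}, the norms $\sqrt t\,N_t$ now converge pointwise to $\sqrt{2/\pi}\,\|\cdot\|_X$. They are bounded on a basis, hence equi-Lipschitz, and the convergence is uniform on the unit sphere. This is \eqref{uni2}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th3}\,(1)$]
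Put $\rho_t(x)=t^{-1/2}\sup_{s\ge t}\sqrt s\,N_s(x)$. By \eqref{uni2} and the bound $N_s(x)\le\|\partial_xK\|_{L^1}$, this is finite. It is a norm, $\sqrt t\,\rho_t$ is non-increasing, and $\rho_t\ge N_t$. By \eqref{Nlow} the family is admissible. For all large $t$, Theorem \ref{th2} gives $\frac12N_t\le D_t\le2N_t$ and $D_t\le1$ on the unit sphere. There Proposition \ref{mono} yields $\frac12D_t\le\rho_t\le24D_t$.
\end{proof}

\section{The Converse: L\'evy Processes with a Prescribed Rate}\label{section5}

To prove Theorem \ref{th3}\,(2) we attach a family of jumps to each time scale $2^j$. Well after time $2^j$ these jumps smooth the law by a prescribed factor. Well before time $2^j$ they are of no help for coupling, because their sum can be read off from the position of the process.

We need three lemmas. In the first one, (i) is the random generator argument of Alon and Roichman \cite{AR}, and (ii) is the Gilbert--Varshamov argument from coding theory.

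\begin{lemma}\label{code}
Let $\gamma=10^{-5}$ and $c_0=1/200$. There are $\epsilon_0>0$ and an integer $n_*$ such that for each $n\ge n_*$ one can find $z_1,\dots,z_n\in[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] The function $\varphi_n(u)=n^{-1}\sum_le^{iuz_l}$ satisfies $1-|\varphi_n(u)|^2\ge c_0(u^2\wedge1)$ for $|u|\le e^{2\gamma n}$.
\item[(ii)] If $a\in\Z^n\setminus\{0\}$ and $\sum_l|a_l|\le\epsilon_0n$, then $|\sum_la_lz_l|\ge e^{-\gamma n/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the $z_l$ independent and uniform on $[0,1]$. For $u\ge1$ we have $|\Ee\varphi_n(u)|\le2\sin\frac12<0.96$. Hoeffding's inequality, applied to the real and imaginary parts, gives
$$
 \Pp\big(|\varphi_n(u)-\Ee\varphi_n(u)|>0.01\big)\le4e^{-5\gamma n/2}.
$$
Apply this at the at most $100e^{2\gamma n}$ multiples of $0.01$ in $[1,e^{2\gamma n}]$. Since $\varphi_n$ is $1$-Lipschitz, with probability tending to one $|\varphi_n|\le0.98$ on this interval. This implies (i) for $|u|\ge1$. For $0<|u|<1$ choose $j$ with $2^j|u|\in[1,2)$. From $1-\cos2v\le4(1-\cos v)$ we get
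$$
 1-|\varphi_n(u)|^2\ge4^{-j}\big(1-|\varphi_n(2^ju)|^2\big)\ge0.039\,u^2/4\ge c_0u^2.
$$

The number of vectors $a$ in (ii) is at most
$$
 \epsilon_0^{-\epsilon_0n}\sum_{a\in\Z^n}\epsilon_0^{\sum_l|a_l|}=\Big(\epsilon_0^{-\epsilon_0}\,\frac{1+\epsilon_0}{1-\epsilon_0}\Big)^n\le e^{\gamma n/4}
$$
if $\epsilon_0$ is small. Each of them violates (ii) with probability at most $2e^{-\gamma n/2}$. So (ii) also holds with probability tending to one.
\end{proof}

By enlarging $n_*$ and then decreasing $\epsilon_0$, we can and will assume that
\begin{equation}\label{const}
 e^{\gamma n/2-\gamma}>4\sqrt n\quad\text{for }n\ge n_*,\qquad \gamma n_*\ge1,\qquad\epsilon_0n_*<1 .
\end{equation}

\begin{lemma}\label{select}
Let $h_1\le h_2\le\cdots$ be a finite or infinite sequence of norms on a real vector space of dimension $d$. There are sets $W_i$, each consisting of at most $d$ linear forms, such that for all $n$ and $\xi$,
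$$
 \sum_{i\le n}\sum_{w\in W_i}|w(\xi)|\le C_dh_n(\xi),\qquad h_n(\xi)\le C_d\max_{w\in W_1\cup\dots\cup W_n}|w(\xi)|.
$$
The constant $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $i_1=1$, and let $i_{s+1}$ be the first $i$ such that $h_i\ge2h_{i_s}$ on the whole space. This splits the indices into blocks $I_s=[i_s,i_{s+1})$; if $i_{s+1}$ does not exist, then $I_s$ contains all remaining indices.

Fix a block. The sets $\{\xi:h_{i_s}(\xi)=1,\ h_i(\xi)\le2\}$, $i\in I_s$, are compact, non-empty and nested, so they have a common point $e$. Choose a linear form $w$ with $w(e)=1$ and $|w|\le h_{i_s}$, and put $\pi\xi=\xi-w(\xi)e\in\ker w$. For $i\in I_s$,
$$
 h_i(\pi\xi)\le3h_i(\xi),\qquad h_i(\xi)\le h_i(\pi\xi)+2|w(\xi)|.
$$
Apply the induction hypothesis to the restrictions of $h_i$, $i\in I_s$, to $\ker w$. Compose the resulting forms with $\pi$, and add $w$ to $W_{i_s}$.

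Let $n\in I_s$. The second inequality holds with the constant $C_{d-1}+2$. In the first one, the indices in $I_s$ contribute at most $C'h_n(\xi)$, where $C'=3C_{d-1}+1$. An earlier block $I_r$ contributes at most $C'h_{i_{r+1}}(\xi)\le C'2^{r+1-s}h_n(\xi)$. Hence $C_d=3C'$ works.
\end{proof}

\begin{lemma}\label{glaeser}
If $p$ is a probability density on $\Rd$ with $\int|\xi|^2|\widehat p(\xi)|\,d\xi<\infty$, then
$$
 \|\partial_xp\|_{L^1}\le C(d)\,|x|\Big(\int(1+|y|^{2d})p(y)\,dy\Big)^{1/2}\Big(\int|\xi|^2|\widehat p(\xi)|\,d\xi\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
By Fourier inversion, $p\in C^2$ and $\|\partial_x^2p\|_\infty\le|x|^2\int|\xi|^2|\widehat p|\,d\xi$. Since $p\ge0$, Taylor's formula gives Glaeser's inequality $|\partial_xp|^2\le2p\,\|\partial_x^2p\|_\infty$. Take square roots, integrate, and bound $\int\sqrt p$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th3}\,(2)$]
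The constants $C,c>0$ below depend only on $d$ and $\rho_1$. The dual of a norm $H$ is denoted by $H^*$.

\medskip
\emph{Step 1. Discretisation.} The norms $h_t=(\sqrt t\,\rho_t)^*$ are non-decreasing in $t$. Apply Lemma \ref{select} to the sequence $h_{2^{d(i-1)}}$, $i\ge1$. List the elements of $W_i$ as vectors $w_{d(i-1)+1},\dots,w_{di}\in\Rd$, adding zeros if necessary. Define the norms
$$
 H_0(\xi)=|\xi|,\qquad H_j(\xi)=H_{j-1}(\xi)\vee|\ip{w_j}\xi|,\qquad r_j(x)=2^{-j/2}H_j^*(x).
$$
Lemma \ref{select} gives $H_j\le Ch_{2^j}$, and $H_j\ge c\,h_{2^{j-2d}}$ for $j\ge2d$. By duality,
\begin{equation}\label{rj}
 c\,\rho_{2^j}\le r_j\le C\rho_{2^{j-2d}},\qquad j\ge2d .
\end{equation}
Applying both inequalities of the lemma to the first $d\lfloor j/d\rfloor$ vectors, and bounding each of the remaining terms by $H_j(\xi)$, we also get
\begin{equation}\label{sumw}
 \sum_{l\le j}|\ip{w_l}\xi|\le CH_j(\xi).
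\end{equation}
For $j\ge1$ put
$$
 m_j=H_{j-1}^*(w_j),\qquad n_j=n_*\vee\lceil\gamma^{-1}\log(m_j\vee1)\rceil,\qquad\lambda_j=n_j2^{-j}.
$$
Then $H_j\le e^{\gamma n_j}H_{j-1}$. Moreover, $m_j\le|w_j|\le C/\min_{|x|=1}\rho_{2^j}(x)$, so admissibility implies $\lambda_j\to0$.

\medskip
\emph{Step 2. The process.} Let $\zeta_1,\zeta_2,\dots$ be independent, with
$$
 \zeta_j\sim2^{j/2}n_j^{-1/2}(z-z')\,w_j ,
$$
where $z,z'$ are drawn independently and uniformly from the $n_j$ points of Lemma \ref{code}. Let $\lambda=\max_j\lambda_j$, and let $U$ be uniform on $(0,\lambda)$ and independent of the $\zeta_j$. Consider a compound Poisson process with rate $\lambda$ whose steps are independent copies of
$$
 \sum_{j\ge1}\mathbf 1_{\{U\le\lambda_j\}}\zeta_j .
$$
This sum has finitely many non-zero terms because $\lambda_j\to0$. Let $M_t^j$ be the number of steps up to time $t$ with $U\le\lambda_j$, and let $Y_t^j$ be the sum of the corresponding copies of $\zeta_j$. Then $M_t^j$ is Poisson with mean $t\lambda_j$. Given $\mathcal M_t=(M_t^j)_{j\ge1}$, the variables $Y_t^j$ are independent, and $Y_t^j$ is a sum of $M_t^j$ independent copies of $\zeta_j$.

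Independently of all this, let $Y^0$ be the L\'evy process with triplet $(0,I,\nu_0)$, where $\nu_0$ is the uniform distribution on the unit ball. Set
$$
 X_t=\sum_{j\ge0}Y_t^j,\qquad S_t^k=\sum_{j=0}^kY_t^j .
$$
Then $X$ and the $S^k$ are symmetric L\'evy processes. The L\'evy measure of $X$ is finite and dominates $\nu_0$, so \eqref{sw} holds. The $Y_t^j$ are conditionally independent and conditionally centred, and \eqref{sumw} gives
\begin{equation}\label{variance}
 \Ee\ip{S_t^k}\xi^2\le t\Big(2|\xi|^2+\sum_{j=1}^k\ip{w_j}\xi^2\Big)\le CtH_k(\xi)^2 .
\end{equation}

\medskip
\emph{Step 3. A Fourier estimate.} Put $\psi_0(\xi)=|\xi|^2/2$. For $j\ge1$ let
$$
 \chi_j(\xi)=\big|\varphi_{n_j}\big(2^{j/2}n_j^{-1/2}\ip{w_j}\xi\big)\big|^2\in[0,1]
$$
be the characteristic function of $\zeta_j$, and let $\psi_j=\lambda_j(1-\chi_j)$. Fix $\xi\ne0$ and write $u_j=\log(2^{j/2}H_j(\xi))$. Define $\Phi(u)=e^{2u}$ for $u\le0$ and $\Phi(u)=1+u$ for $u\ge0$. We claim that
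\begin{equation}\label{fourier}
 \max_{0\le j\le k}\psi_j(\xi)\ge c_02^{-k}\Phi(u_k),\qquad k\ge0 .
\end{equation}
For $k=0$ this follows from $\Phi(u)\le e^{2u}$. For the step from $k-1$ to $k$ it suffices to prove either $\Phi(u_k)\le2\Phi(u_{k-1})$ or $2^k\psi_k(\xi)\ge c_0\Phi(u_k)$. There are three cases.
\begin{itemize}
\item If $H_k(\xi)=H_{k-1}(\xi)$, then $u_k=u_{k-1}+\frac12\log2$. As $\log\Phi$ is $2$-Lipschitz, $\Phi(u_k)\le2\Phi(u_{k-1})$.
\item If $u_k>2\gamma n_k$, then $u_{k-1}\ge u_k-\gamma n_k-\frac12\log2\ge\frac12(u_k-\log2)\ge0$. Hence $2\Phi(u_{k-1})\ge2+u_k-\log2\ge\Phi(u_k)$.
\item Otherwise $H_k(\xi)=|\ip{w_k}\xi|$ and $u_k\le2\gamma n_k$. Lemma \ref{code}\,(i) gives $2^k\psi_k(\xi)\ge c_0(e^{2u_k}\wedge n_k)$. This is at least $c_0\Phi(u_k)$, since $\Phi(u_k)\le1+2\gamma n_k\le n_k$.
\end{itemize}

\medskip
\emph{Step 4. The upper bound.} Let $L=(d+3)/c_0$ and $t=L2^k$. By John's ellipsoid theorem there is an invertible matrix $T$ such that
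$$
 |\xi|\le2^{k/2}H_k(T\xi)\le\sqrt d\,|\xi|,\qquad\xi\in\Rd .
$$
In particular, $|T^\top x|\le\sqrt d\,r_k(x)$. Let $p$ be the conditional density of $V=T^\top S_t^k$ given $\mathcal M_t$. Then
$$
 |\widehat p(\xi)|\le e^{-t\psi_0(T\xi)}\prod_{j=1}^k\chi_j(T\xi)^{M_t^j}.
$$
All factors lie in $[0,1]$, and the one with index $j$ has expectation $e^{-t\psi_j(T\xi)}$. Keeping a single factor and using \eqref{fourier}, we find
$$
 \Ee|\widehat p(\xi)|\le\min_{0\le j\le k}e^{-t\psi_j(T\xi)}\le1\wedge|\xi|^{-d-3}.
$$

For $|\xi|=1$, the variable $\ip V\xi=\ip{S_t^k}{T\xi}$ is centred and infinitely divisible, with variance at most $C$ by \eqref{variance}. Its L\'evy measure is supported in $[-4\sqrt d,4\sqrt d]$, because $\sum_{j=0}^k2^{j/2}H_k(T\xi)\le4\sqrt d$. Its cumulants of order at most $2d$ are therefore bounded by $C$, and $\Ee|V|^{2d}\le C$.

Given $\mathcal M_t$, the variables $S_t^k$ and $X_t-S_t^k$ are independent. So Lemma \ref{glaeser} and the Cauchy--Schwarz inequality yield
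\begin{equation}\label{upper}
 D_{L2^k}(x)\le\Ee\|\partial_{T^\top x}\,p\|_{L^1}\le Cr_k(x).
\end{equation}

\medskip
\emph{Step 5. The lower bound.} Let $t=\delta2^k$, with $\delta>0$ to be chosen, and let $0<|x|\le1$. Then $0<r_k(x)\le1$. Put $q=\lceil1/r_k(x)\rceil$ and $y=qx$, so that $1\le r_k(y)\le2$. Choose $\theta$ with $H_k(\theta)=1$ and $\ip y\theta=H_k^*(y)\ge2^{k/2}$. For $j>k$ choose $\theta_j$ with $H_{j-1}(\theta_j)=1$ and $\ip{w_j}{\theta_j}=m_j$. Since $H_k\le H_{j-1}$, we have $|\ip y{\theta_j}|\le2\cdot2^{k/2}$.

Let $\Omega_0$ be the event that $|\ip{S_t^k}\theta|\le\frac132^{k/2}$ and that, for all $j>k$,
$$
 |\ip{S_t^{j-1}}{\theta_j}|\le2^{j/2},\qquad M_t^j\le\epsilon_0n_j/4 .
$$
By \eqref{variance} and Markov's inequality,
$$
 \Pp(\Omega_0^c)\le Ct2^{-k}+\sum_{j>k}\Big(C+\frac4{\epsilon_0}\Big)t2^{-j}\le C\delta .
$$
Fix $\delta$, independently of $k$ and $x$, such that the right-hand side is at most $1/4$.

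Take any coupling of two copies of $(Y_t^j,M_t^j)_j$, and mark the second copy by a tilde. We claim that $X_t=\widetilde X_t+y$ is impossible on $\Omega_0\cap\widetilde\Omega_0$. Suppose that it happens. If $Y_t^j=\widetilde Y_t^j$ for all $j>k$, then $y=S_t^k-\widetilde S_t^k$ and $\ip y\theta\le\frac232^{k/2}$, which is false. Only finitely many $Y_t^j$ and $\widetilde Y_t^j$ are non-zero, so there is a largest $j>k$ with $\Delta:=Y_t^j-\widetilde Y_t^j\ne0$. Then $\Delta=y+\widetilde S_t^{j-1}-S_t^{j-1}$, and
\begin{equation}\label{small}
 |\ip\Delta{\theta_j}|\le4\cdot2^{j/2}.
\end{equation}
On the other hand,
$$
 \Delta=2^{j/2}n_j^{-1/2}\Big(\sum_la_lz_l\Big)w_j
$$
for a non-zero integer vector $a$ with $\sum_l|a_l|\le2M_t^j+2\widetilde M_t^j\le\epsilon_0n_j$. In particular $n_j\ge1/\epsilon_0>n_*$, whence $m_j\ge e^{\gamma(n_j-1)}$. Lemma \ref{code}\,(ii) and \eqref{const} give
$$
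 |\ip\Delta{\theta_j}|\ge2^{j/2}n_j^{-1/2}e^{\gamma n_j/2-\gamma}>4\cdot2^{j/2}.
$$
This contradicts \eqref{small} and proves the claim.

Every coupling of $X_t$ and $\widetilde X_t$ extends, by regular conditional distributions, to a coupling of the two families. Taking a maximal coupling of $X_t$ and $\widetilde X_t+y$, we obtain $1-D_t(y)/2\le2\Pp(\Omega_0^c)\le1/2$. Thus $D_t(y)\ge1$, and by subadditivity
\begin{equation}\label{lower}
 D_{\delta2^k}(x)\ge1/q\ge r_k(x)/2 .
\end{equation}
Since $D_t$ and $\rho_t$ are non-increasing in $t$, the estimates \eqref{rj}, \eqref{upper} and \eqref{lower} imply \eqref{real}.
\end{proof}

\end{document}
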